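\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{mdef}{Definition}
\newtheorem{mrem}{Remark}
\newtheorem{mex}{Example}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\hat{\mathcal L}}
\newcommand{\tX}{\tilde X}
\newcommand{\tf}{\tilde f}
\newcommand{\Sing}{\operatorname{Sing}\mathcal L}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1}}

\title[Vanishing cycles and compact leaves]{Vanishing Cycles and Compact Leaves of Holomorphic Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

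\begin{document}

\begin{abstract}
We prove two complex versions of Novikov's compact leaf theorem. For a possibly singular holomorphic foliation of codimension one on an arbitrary compact complex manifold, a vanishing cycle of top dimension lies on a compact invariant hypersurface, and the foliation is defined by a closed twisted logarithmic form. For a smooth foliation by curves on a compact threefold with a plurinegative taming form, a vanishing cycle forces an elliptic leaf, unless all leaves are parabolic and the cycle lies on a compact invariant surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

\subsection{Vanishing cycles and compact leaves}

Let $\cL$ be a holomorphic foliation on a compact connected complex manifold $X$. Suppose for the moment that $\cL$ is smooth and its leaves are curves. A loop in a leaf is a \emph{vanishing cycle in the sense of Novikov} if it is not contractible in its leaf, but is a uniform limit of loops contractible in theirs. Novikov \cite{No} showed that, for a transversely oriented foliation by surfaces of a closed oriented $3$-manifold, such a loop lies on a compact leaf. In the holomorphic setting vanishing cycles obstruct the simultaneous uniformization of leaves. They do not occur on Stein manifolds \cite{Il} or on compact K\"ahler manifolds \cite{Br3}.

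A real $(1,1)$-form $\omega$ is said to \emph{tame} $\cL$ if it is positive on the leaves. It is \emph{pluriclosed} if $dd^c\omega=0$ and \emph{plurinegative} if $dd^c\omega\le0$. Ivashkovich \cite{Iv} proved that in the presence of a pluriclosed taming form a vanishing cycle is accompanied by a foliated shell, which is a semi-local object. The global conclusion of Novikov's theorem has been obtained for surfaces. There $X$ must be a modification of a Hopf or a Kato surface, and the leaf has a compact curve as its closure; see Brunella \cite{Br2} and \cite[Corollary 2]{Iv}. What remains true in higher dimensions is the subject of Questions 1--3 of \cite{Iv}.

A foliation of a surface has both codimension one and dimension one. We extend the theory in each of these directions.

\subsection{Foliations of codimension one}

The singular set $\Sing$ is assumed to have codimension at least two. Leaves are those of the restriction of $\cL$ to $X^0=X\setminus\Sing$. Let $D\subset X^0$ be a small transversal centered at a point $0$, and let $\hL_z$ be the holonomy covering of the leaf $\cL_z$ through $z\in D$. Compact subsets of $\hL_0$ can be translated to $\hL_z$ for small $z$.

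\begin{mdef}\label{def}
A \emph{cycle} is a closed, connected, cooriented smooth real hypersurface $\Sigma\subset\hL_0$. Its translate $\Sigma_z$ \emph{bounds} if it is the boundary of a compact domain $W_z\subset\hL_z$ lying on its positive side. The cycle is \emph{vanishing} if there are $z_j\to0$ such that $\Sigma_{z_j}$ bounds and the volume of $W_{z_j}$ tends to infinity.
\end{mdef}

For smooth $\cL$ this just says that $\Sigma$ does not bound while arbitrarily close translates do. For singular $\cL$ the condition on volumes discards the cycles that merely collapse into $\Sing$.

\begin{mthm}\label{T1}
Let $\cL$ be a possibly singular holomorphic foliation of codimension one on a compact connected complex manifold $X$, and let $\Sigma\subset\hL_0$ be a vanishing cycle. Then:
\begin{itemize}
\item[(i)] The closure of the leaf $\cL_0$ is a compact analytic hypersurface.
\item[(ii)] There are an infinite cyclic covering $\tX\to X$ with generator $g$, an integer $\kappa\ge1$, and a closed meromorphic $1$-form $\varpi$ on $\tX$ which defines the lifted foliation and satisfies
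\[
g^*\varpi=\kappa\,\varpi .
\]
The poles of $\varpi$ are simple with positive residues, and they contain the lifts of $\cL_0$. If $\cL$ is smooth, then $\kappa=1$.
\item[(iii)] For every $r>0$ the images of the domains $W_z$ with $|z|<r$ cover almost all of $X$.
\end{itemize}
\end{mthm}

\begin{mcor}
If $b_1(X)=0$, or if $\cL$ has no compact invariant hypersurface, then a codimension one foliation $\cL$ of $X$ has no vanishing cycles.
\end{mcor}

\begin{mrem}
(a) Nothing is assumed about the metrics of $X$, the singularities of $\cL$, or the topology and Levi form of $\Sigma$.

(b) The model is the Hopf manifold $(\C^n\setminus\{0\})/(z\sim2z)$ foliated by $dz_1=0$. Here $\Sigma$ is the unit sphere of $\{z_1=0\}$ and $\varpi=dz_1/z_1$.

(c) A real Reeb component can be inserted into a foliation locally. Statements (ii) and (iii) show that its complex analogue in codimension one occupies the whole manifold.
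\end{mrem}

\subsection{Foliations by curves on threefolds}

In codimension two the leaf carrying a vanishing cycle need not be closed. Nevertheless a compact leaf exists, outside of one exceptional situation.

\begin{mthm}\label{T2}
Let $\cL$ be a smooth holomorphic foliation by curves on a compact connected complex threefold $X$, tamed by a plurinegative form. Suppose that $\cL$ has a vanishing cycle in the sense of Novikov. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] Some leaf is an elliptic curve carrying a vanishing cycle.
\item[(ii)] No leaf is compact, and all leaves are parabolic. More precisely, there is a compact invariant analytic surface $H\subset X$, containing all vanishing cycles, such that the holonomy covering of a leaf is $\C^*$ if the leaf lies in $H$ and is $\C$ otherwise.
\end{itemize}
\end{mthm}

\begin{mrem}
(a) The theorem covers all smooth foliations by curves on threefolds with a pluriclosed Hermitian metric.

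(b) It is sharp in three respects, as Section 6 shows. Case (ii) occurs. In case (i) the generic leaf can be hyperbolic. In dimension four both conclusions can fail at once.

(c) Questions 1--3 of \cite{Iv} ask whether the closure of a leaf with a vanishing cycle is a curve, whether a foliation with shells is parabolic, and whether it contains a compact family of foliated Hopf or Kato surfaces. The same examples answer all three negatively. Theorem \ref{T2} says that on a threefold either a compact leaf or parabolicity always survives.
\end{mrem}

\subsection{The structure of the paper, notes}

\noindent 1. Section 2 introduces the volume of $W_z$ as a function of $z$. Its superharmonicity up to a smooth term is the basic tool of Ivashkovich, see \cite[\S2]{Iv}. Vanishing cycles of higher dimension come from the real theory \cite{Su}. For the real counterpart of Theorem \ref{T1} see \cite{Sc} and the work of Alcalde Cuesta, Hector and Schweitzer cited there.

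\smallskip\noindent 2. Section 3 proves Theorem \ref{T1}. The proofs for surfaces cut $X$ along a pseudoconvex shell and apply the results of Kato \cite{Ka}. We have no such shell. Instead we show that the family of domains $W_z$ covers one end of a cyclic covering with finite degree. On Kato surfaces, automorphic plurisubharmonic functions and twisted logarithmic forms were studied by Dloussky and Oeljeklaus \cite{DO}. Our last step imitates the constructions of Koenigs and B\"ottcher.

\smallskip\noindent 3. Section 4 treats foliations by curves in any dimension. A comparison of Lelong numbers with the distortion of holonomy shows that the region behind a vanishing cycle has linear area growth.

\smallskip\noindent 4. Section 5 proves Theorem \ref{T2}. Pushing a vanishing cycle deeper into its leaf defines a transversely holomorphic flow on a real $3$-manifold, to which we apply the classification of Brunella \cite{Br1} and Ghys \cite{Gh}.

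\smallskip\noindent 5. Section 6 contains the examples and two open questions.

\section{Holonomy Cylinders and the Volume Function.}

\subsection{Limits of bounded domains}

We normalize $dd^c\log|z|=\delta_0$ and measure lengths and volumes in leaves with a Hermitian metric of $X$. The transversal $D$ is a ball, which we shrink whenever convenient.

The union $\hL_D=\bigcup_{z\in D}\hL_z$ is a complex manifold, see \cite[\S3.1]{Iv}. It is Hausdorff by the identity principle for holonomy maps. It carries a holomorphic submersion $\pi:\hL_D\to D$ and a local biholomorphism $f:\hL_D\to X^0$, whose restrictions to the fibers are the holonomy coverings. Every compact subset of a fiber has a neighborhood which is smoothly a product over the base. This defines translates, and different choices give isotopic translates.

Over a compact subset of $X^0$, leafwise balls of a fixed small radius have volume bounded from below. Hence a closed connected domain with compact boundary, lying over such a set, is compact if its volume is finite. Its diameter is then bounded in terms of its volume and the diameter of its boundary. We refer to these facts as \emph{bounded geometry}.

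Fix a cycle $\Sigma\subset\hL_0$ and put $\Omega=\{z\in D:\Sigma_z\text{ bounds}\}$. This set is open, and the domains $W_z$ form a smooth fiber bundle over each of its components. They are connected because $\Sigma$ is.

\begin{lem}\label{limit}
Let $z_0\in D\cap\partial\Omega$. Then $\Sigma_{z_0}$ is the boundary of a closed, connected, noncompact domain $E\subset\hL_{z_0}$ on its positive side. Every compact part of $E$ translates into $W_z$ for $z\in\Omega$ close to $z_0$. If $f(E)$ is relatively compact in $X^0$, the volume of $W_z$ tends to infinity as $z\to z_0$.
\end{lem}

\begin{proof}
A path joining the two sides of $\Sigma_{z_0}$ in its complement would translate to the nearby fibers over $\Omega$, where no such path exists. So $\Sigma_{z_0}$ separates; let $E$ be the closure of the positive side. A compact connected piece of $E$ containing $\Sigma_{z_0}$ translates to the positive side of $\Sigma_z$, that is, into $W_z$. If $E$ were compact, we would have $z_0\in\Omega$. The last assertion follows from bounded geometry.
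\end{proof}

\subsection{The volume function}

Choose a collar $\Gamma=\Sigma\times(-1,1)$, positively oriented by the second coordinate $s$. Choose a product neighborhood $\Gamma\times D\subset\hL_D$ which extends beyond its closure. Then
\[
M=(\Gamma\times D)\cup\bigcup_{z\in\Omega}W_z
\]
is open and connected. Let $\theta_1:M\to[0,1]$ be a smooth function of $s$ on $\Gamma\times D$, equal to $0$ for $s\le1/4$ and to $1$ for $s\ge1/2$, and extended by $1$ to the rest of $M$. If the leaves have dimension $p$ and $\omega$ is a real $(p,p)$-form positive on them, put
\[
a(z)=\int_{W_z}\theta_1f^*\omega,\qquad z\in\Omega .
\]
This function is smooth, and it differs from $\int_{W_z}f^*\omega$ by a bounded term.

\begin{lem}\label{volume}
If $p=1$ and $dd^c\omega\le0$, there is a smooth bounded function $b$ on $D$ such that $u=b-a$ is plurisubharmonic on $\Omega$. If $\dim D=1$ and $dd^c\omega=0$, then for any $p$ one can choose $b$ so that $u$ is harmonic on $\Omega$.
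\end{lem}

\begin{proof}
We have $dd^ca=\pi_*(\theta_1f^*dd^c\omega)+\pi_*\sigma$, where $\sigma$ collects the terms containing derivatives of $\theta_1$. The form $\sigma$ is supported in $\{1/4\le s\le1/2\}\times D$, so $\pi_*\sigma$ is smooth on all of $D$. Take $b=C|z|^2$ with $C$ large in the first case, and a solution of $dd^cb=\pi_*\sigma$ in the second.
\end{proof}

\section{Foliations of Codimension One.}

In this section $\Sigma$ is a vanishing cycle and $D=\Delta$ is the unit disc. By Gauduchon's theorem \cite{Ga} we can choose the Hermitian metric so that the power $\omega$ of its fundamental form of exponent $\dim X-1$ is $dd^c$-closed. Thus $u$ is harmonic and bounded from above on $\Omega$.

\subsection{Almost all translates bound}

\begin{lem}\label{polar}
The closed set $P=\Delta\setminus\Omega$ is polar. The function $u$ extends subharmonically to $\Delta$, and its Riesz measure $\mu$ charges every neighborhood of $0$.
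\end{lem}

\begin{proof}
Let $B$ be the set of $z_0\in\Delta\cap\partial\Omega$ with $\liminf_{z\to z_0}a(z)<\infty$.

\step{Step 1. $B$ is countable.} We use Hurwitz's theorem in the following form, see \cite[\S12]{Ch}. If hypersurfaces $V_j$ of bounded volume in a ball converge to $V$, then an irreducible analytic set which meets $V$ either lies in $V$ or meets $V_j$ for large $j$.

Take $z_0\in B$ and $z_j\to z_0$ with $a(z_j)$ bounded. By Lemma \ref{limit} the set $f(E)$ accumulates at some $x\in\Sing$. Choose a ball $\mathbb B\ni x$ from a fixed countable base, disjoint from $f(\Gamma\times\Delta)$. The sets $V_j=f(W_{z_j})\cap\mathbb B$ are invariant analytic hypersurfaces of bounded volume which miss $\Sing$. By Bishop's theorem \cite[\S15]{Ch} a subsequence converges to an invariant hypersurface $V\supset f(E)\cap\mathbb B$. Some irreducible component of $V$ contains both $x$ and a point of $f(E)$. Off $\Sing$ this component lies in the leaf $\cL_{z_0}$.

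Let $Z\ni x$ be an irreducible component of $\Sing\cap\mathbb B$. Since $Z$ misses every $V_j$, we have $Z\subset V$. Now let $V'$ be any irreducible invariant hypersurface of $\mathbb B$ meeting $Z$. If $V'\not\subset V$, then $V'$ meets some $V_j$, necessarily at a regular point of $\cL$. The two then share a plaque, so $V'\subset V_j$. This is impossible because $V'$ meets $\Sing$. Therefore $V'$ is a component of $V$.

So each of the countably many pairs $(\mathbb B,Z)$ accounts for countably many leaves. A leaf meets $\Delta$ in a countable set, and hence $B$ is countable.

\step{Step 2. Polarity.} Take a negative subharmonic function $u_0\not\equiv-\infty$ on $\Delta$ equal to $-\infty$ on $B$. Then $u+u_0$ tends to $-\infty$ at every point of $\Delta\cap\partial\Omega$. Extended by $-\infty$ to $P$, it is subharmonic and not identically $-\infty$. Thus $P$ is polar, and $u$ extends across it. If $\mu$ vanished near $0$, then $a$ would be bounded near $0$, contrary to Definition \ref{def}.
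\end{proof}

In particular $\Omega$ is connected, and the circle $|z|=r$ misses $P$ for almost every $r\in(0,1)$. We call such radii \emph{admissible}.

\subsection{A cyclic covering}

Let $r$ be admissible. Choose a smooth function $0\le\theta_2\le1$ with compact support in $\Delta_r$, equal to $1$ near $P\cap\Delta_r$, and put $\theta=\theta_1\theta_2$ on $M$. Here and below functions of $z$ are pulled back by $\pi$. The closure $K$ of $\{0<\theta<1\}$ in $M$ is compact. Hence
\[
\alpha=f_*d\theta,\qquad \beta=f_*dd^c\theta
\]
are smooth forms on $X$, the push-forward being the sum over preimages. The form $\alpha$ is closed, and $\beta=dd^cA$ for every local primitive $A$ of $\alpha$.

By Evans' theorem \cite[\S5.5]{Ra} there is a negative subharmonic function $v$ on $\Delta$ which equals $-\infty$ exactly on $P\cap\Delta_r$ and is harmonic elsewhere. For $t\ge1$ put
\[
\varphi_t=\max(1+v/t,\,0).
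\]
These functions are subharmonic and increase to $1$ almost everywhere. Locally $\varphi_t-1$ is $O(1/t)$ in $W^{1,1}$. The product $\theta\varphi_t$ has compact support in $M$, and
\begin{equation}\label{main}
dd^c(\theta\varphi_t)=\theta\,dd^c\varphi_t+dd^c\theta+\rho_t .
\end{equation}
The first term on the right is a positive current. The error $\rho_t$ is supported in $K$ and has $L^1$-norm $O(1/t)$.

\begin{lem}\label{alpha}
As $t\to\infty$ we have $\int_M\theta\,dd^c\varphi_t\wedge f^*\omega\to\mu(\Delta_r)$. Moreover $\int_X\beta\wedge\omega=-\mu(\Delta_r)<0$. The form $\alpha$ has integral periods and is not exact.
\end{lem}

\begin{proof}
The first integral equals $\int\theta_2(b-u)\,dd^c\varphi_t$. The contribution of $b$ is $O(1/t)$. On $\Delta$ we have $dd^c(\theta_2u)=\sigma+\mu|_{\Delta_r}$, where $\sigma$ is smooth with compact support in $\Omega$, and the total mass is zero. The supports of $\theta_2$ and $\varphi_t$ meet in a compact subset of $\Omega$. So Green's formula gives
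\[
\int\theta_2u\,dd^c\varphi_t=\int\varphi_t\,\sigma\longrightarrow\int\sigma=-\mu(\Delta_r).
\]
This proves the first claim. The second follows by integrating \eqref{main} against the $dd^c$-closed form $f^*\omega$.

If $\alpha$ were exact, $\beta$ would be $dd^c$-exact and $\int\beta\wedge\omega$ would vanish. Finally, the period of $\alpha$ on a smooth loop is the integral of $d\theta$ over the preimage of the loop. It is an integer because $\theta$ takes only the values $0$ and $1$ outside $K$.
\end{proof}

Fix one admissible radius $r_0$. Let $\tX\to X$ be the connected infinite cyclic covering on which the corresponding $\alpha$ has a primitive $A$. The function $A$ is proper. We choose the generator $g$ so that $A\circ g=A+\delta$ with $\delta>0$. The manifold $\tX$ has two ends, given by $A\to\pm\infty$, and we write $\tX_s=\{A>s\}$.

\begin{lem}\label{psi}
There is a plurisubharmonic function $\psi\not\equiv-\infty$ on $\tX$ which is constant on the leaves and satisfies $\psi\circ g=\psi-\delta$. The map $f|_M$ lifts to a map $\tf:M\to\tX$.
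\end{lem}

\begin{proof}
Take $r=r_0$ and $F_t=f_*(\theta\varphi_t)$. By \eqref{main} and Lemma \ref{alpha} the measures $dd^cF_t\wedge\omega$ have bounded mass. The operator $F\mapsto dd^cF\wedge\omega$ is elliptic and its kernel consists of the constants. So, after subtracting constants, a subsequence of $F_t$ converges in $L^1(X)$ to a function $F$. By \eqref{main} we have $dd^cF\ge\beta$. Thus $F-A$ is represented by a plurisubharmonic function $\psi$ with the stated automorphy.

Next,
\[
dF_t-\alpha=f_*(\theta\,d\varphi_t)+f_*\big((\varphi_t-1)\,d\theta\big).
\]
The first term vanishes on vectors tangent to $\cL$, and the second tends to zero in $L^1$. So in every flow box $\psi$ agrees almost everywhere, and therefore everywhere, with a subharmonic function of the transverse coordinate.

Choose $z\in\Omega$ such that $\psi$ is finite on the lifts of $\cL_z$. A loop in $W_z$ lifts to a path in a leaf joining some $x$ to $g^jx$. As $\psi(g^jx)=\psi(x)$, we get $j=0$.

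It remains to see that $\pi_1(W_z)$ generates $\pi_1(M)$. The part of $M$ over $\Omega$ is a bundle with connected fiber retracting to $W_z$. It has a section inside $\Gamma\times\Omega$, and loops in this section are contractible in $\Gamma\times\Delta$. Van Kampen's theorem gives the claim, so $f|_M$ lifts.
\end{proof}

\subsection{Finiteness of the degree}

The covering and the lift are now fixed, while $r$ is again any admissible radius.

\begin{lem}\label{degree}
The function $\Theta=\tf_*\theta$ is locally integrable on $\tX$. It agrees almost everywhere with a smooth function whose differential is $\tf_*d\theta$. This function is $0$ near the end $A=-\infty$ and is a positive integer near the end $A=+\infty$.
\end{lem}

\begin{proof}
\step{Step 1. A bounded test function.} Define $\mathcal Dw=dd^c(w\omega)/dV$, where $dV$ is the volume form. This elliptic operator has no term of order zero. Its adjoint is $F\mapsto dd^cF\wedge\omega/dV$, so its range on $C^\infty(X)$ consists of the functions of mean zero.

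The function $\mathcal DA$ descends to $X$, and
\[
dd^c(A\omega)=dd^cA\wedge\omega+dA\wedge d^c\omega-d^cA\wedge d\omega .
\]
The last two terms are equal, by considering types. By Stokes' theorem each has integral $-\int_Xdd^cA\wedge\omega$ over $X$. So $\int_X\mathcal DA\,dV=-\int_Xdd^cA\wedge\omega$, which is positive by Lemma \ref{alpha}.

Hence there is $A_0\in C^\infty(X)$ such that $A_1=A_0-A$ satisfies $\mathcal DA_1=-c$ for a constant $c>0$. The differential $dA_1$ is bounded. Put $w=\chi(A_1)$ with $\chi(y)=(1+e^{-\eps y})^{-1}$. Since $|\chi''|\le\eps\chi'$, for small $\eps>0$ we obtain
\[
0<w<1,\qquad \mathcal Dw\le\chi'(A_1)(-c+C\eps)<0\quad\text{on }\tX .
\]

\step{Step 2. Integrability.} The functions $\tilde F_t=\tf_*(\theta\varphi_t)\ge0$ have compact support and increase to $\Theta$ almost everywhere. By \eqref{main},
\[
\int_{\tX}\tilde F_t\,\mathcal Dw\,dV=\int_M(w\circ\tf)\,dd^c(\theta\varphi_t)\wedge f^*\omega\ \ge\ -C,
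\]
with $C$ independent of $t$. As $\mathcal Dw<0$, monotone convergence gives $\Theta\in L^1_{\rm loc}$. Passing to the limit in \eqref{main} we find $dd^c\Theta\ge\tf_*dd^c\theta$.

\step{Step 3. Smoothness.} A point $x\in\tX$ has finitely many preimages in $K$. Near $x$, let $\Theta_0$ be the sum of the values of $\theta$ on the corresponding local sheets. Then $\Theta_0$ is smooth, $d\Theta_0=\tf_*d\theta$ and $dd^c\Theta_0=\tf_*dd^c\theta$. The difference $\Theta-\Theta_0$ is therefore plurisubharmonic, and it takes integer values almost everywhere. Plurisubharmonic functions belong to $W^{1,1}_{\rm loc}$, and an integer-valued function in this space is locally constant. So $\Theta$ is smooth and $d\Theta=\tf_*d\theta$. In particular $\Theta$ is a nonnegative integer constant near each end.

\step{Step 4. The two ends.} Suppose that this constant is positive at $A=-\infty$. Then almost every $x$ near that end lies on some $\tf(W_z)$ with $\theta_2(z)=1$. This $W_z$ is connected and meets $K$, so $\psi(x)\le\max_{\tf(K)}\psi$. This contradicts $\psi\circ g^{-j}=\psi+j\delta$.

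If the constant at $A=+\infty$ were zero too, $\Theta$ would have compact support. Its push-forward to $X$ would be a primitive of $f_*d\theta$, contrary to Lemma \ref{alpha}.
\end{proof}

Applying the lemma to arbitrarily small radii, we obtain the following.
\begin{itemize}
\item[$(*)$] For every $r>0$ there is $s$ such that almost every $x\in\tX_s$ lies on $\tf(W_z)$ for some $z\in\Omega$ with $|z|<r$.
\end{itemize}
This proves part (iii) of Theorem \ref{T1}.

\subsection{A first integral and proof of Theorem \ref{T1}}

Take $r=r_0$, and let $\ell\ge1$ be the value of $\Theta$ at $+\infty$. Choose $s$ so large that $\tX_s$ misses $\tf(K)$ and $\tf(\Gamma\times\Delta)$, and $\Theta=\ell$ on $\tX_s$.

\step{Step 1. The first integral.} Since $\tf$ is a local biholomorphism, every point of $\tX_s$ has at most $\ell$ preimages in $\{\theta=1\}$. The set $U$ of points with exactly $\ell$ such preimages $m_1,\dots,m_\ell$ is open and of full measure. On $U$ the $m_i$ are locally holomorphic in $x$.

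The function $\sum v(\pi(m_i))$ is pluriharmonic on $U$. It tends to $-\infty$ at every point $x\in\tX_s\setminus U$. Indeed, otherwise along a sequence tending to $x$ all the $m_i$ stay in a compact subset of $M$, and they converge to $\ell$ distinct preimages of $x$. So $\tX_s\setminus U$ is closed and pluripolar. The bounded function
\[
h=\prod_{i=1}^{\ell}\pi(m_i)
\]
therefore extends holomorphically to $\tX_s$. It is constant on the leaves. It has no zeros in $U$, because $0\notin\Omega$. By $(*)$ it tends to $0$ uniformly as $A\to+\infty$.

Since $\Theta$ vanishes near $-\infty$ and $\tf$ is open, $A$ is bounded below on $\tf(\{\theta>0\})$. Replace $h$ by $h\circ g^i$ with $i$ large. Then $h$ is defined on a set $\tX_{s'}$ containing $\tf(\Gamma\times\Delta)$ and $\tf(W_z)$ for all small $z\in\Omega$.

\step{Step 2. A functional equation.} For $j\ge0$ let $h_j(z)$ be the value of $h\circ g^j$ on $\tf(\Gamma\times\{z\})$. These functions are holomorphic and not identically zero. For small $z\in\Omega$ the function $h\circ g^j$ equals $h_j(z)$ on all of $\tf(W_z)$. So by $(*)$, for almost every $x$ near $+\infty$,
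\begin{equation}\label{hj}
h(g^jx)=h_j(z(x)),\qquad\text{where }z(x)\to0\text{ as }A(x)\to+\infty .
\end{equation}
In particular $h_j(0)=0$. Write $h_j(z)=c_jz^{n_j}(1+O(z))$ with $c_j\ne0$, and put $\kappa=n_1/n_0$. Eliminating $z(x)$ from \eqref{hj} for $j=0,1$ gives
\begin{equation}\label{fe}
\log|h\circ g|=\kappa\log|h|+\lambda+R,\qquad |R|\le C|h|^{1/n_0},
\end{equation}
for some $\lambda\in\R$. This holds almost everywhere on $\tX_s$, after increasing $s$. By continuity $h$ and $h\circ g$ have the same zeros in $\tX_s$. The function $R$ is pluriharmonic off these zeros and bounded, so it is pluriharmonic on $\tX_s$.

For large $j$ we can restrict \eqref{fe} to the image under $g^j\circ\tf$ of a transversal in $\Gamma\times\Delta$. We get
\[
n_{j+1}=\kappa n_j,\qquad \log|c_{j+1}|=\kappa\log|c_j|+\lambda .
\]
All $n_j$ are positive integers, so the rational number $\kappa$ is a positive integer. Since $h_j\to0$ uniformly, Cauchy's inequality shows that $\lambda<0$ if $\kappa=1$. In either case, after increasing $s$ again, we have $|h\circ g|\le q|h|$ on $\tX_s$ for some $q<1$.

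\step{Step 3. The logarithmic form.} The series in
\[
G=\log|h|+\sum_{j\ge0}\kappa^{-j-1}R\circ g^j
\]
converges uniformly on $\tX_s$, and \eqref{fe} gives $G\circ g=\kappa G+\lambda$. This equation extends $G$ to all of $\tX$.

The function $G$ is constant on the leaves. Locally it is a positive multiple of some $\log|h\circ g^j|$ plus a pluriharmonic function. Hence $\varpi=2\partial G$ is a closed meromorphic form with simple poles and positive residues. It vanishes on the leaves and satisfies $g^*\varpi=\kappa\varpi$.

The set $\{G=-\infty\}$ is a $g$-invariant hypersurface. It contains $\tf(\Gamma\times\{0\})$, because $h_j(0)=0$ for all $j$. So $\varpi\not\equiv0$, and $\varpi$ defines the foliation. The poles of $\varpi$ descend to a compact invariant hypersurface $Y\supset\cL_0$. The components of $Y\setminus\Sing$ are leaves, so the closure of $\cL_0$ is an irreducible component of $Y$.

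\step{Step 4. The smooth case.} Let $\cL$ be smooth, so that $\cL_0$ is compact, and let $\Lambda$ be a lift of $\cL_0$ to $\tX$. The residue of $\varpi$ along $g^j\Lambda$ is $\kappa^j$ times its residue along $\Lambda$. If $\kappa>1$, these lifts are distinct and $\Lambda$ is compact. A nonconstant first integral $h\circ g^j$ is then defined near $\Lambda$, so the holonomy of $\cL_0$ is finite. Thus $\hL_0$ is compact and the volumes of the $W_z$ are bounded near $0$, a contradiction. Theorem \ref{T1} is proved. \qed

\section{Vanishing Ends of Foliations by Curves.}

In this section $\cL$ is a smooth foliation by curves, $X$ has any dimension, and $\omega$ is a plurinegative taming form. We choose the Hermitian metric so that it induces the area form $\omega$ on the leaves. Cycles are now oriented simple closed curves $\gamma$ in holonomy coverings.

\subsection{Linear growth}

Let $\gamma$ be a vanishing cycle and put $S=D\setminus\Omega$. By Lemmas \ref{limit} and \ref{volume}, the function $u$ extended by $-\infty$ to $S$ is plurisubharmonic on $D$. So $S$ is pluripolar, $\Omega$ is connected, and all the $W_z$ are diffeomorphic. We call $\gamma$ a \emph{vanishing loop} if they are discs. If $\cL$ has a vanishing cycle in the sense of Novikov, then it has a vanishing loop in the holonomy covering of the same leaf \cite[Lemma 3.4 and Remark 3.6(a)]{Iv}.

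We write $E=E(\gamma)$ for the noncompact domain bounded by $\gamma$, and $E_R$ for the set of its points within distance $R$ of $\gamma$. The Lelong number of $u$ at $z$ is denoted by $\nu_\gamma(z)$, and $\nu(\gamma)=\nu_\gamma(0)$.

\begin{prop}\label{growth}
There are constants $c_0,C_1>0$, depending only on $X$, $\cL$ and the metric, such that for every vanishing loop $\gamma$:
\begin{itemize}
\item[(i)] $\area(E_R)\le(2C_1\nu(\gamma)+o(1))R$ as $R\to\infty$;
\item[(ii)] $\nu_\gamma\ge c_0$ on $S$, and $S$ is an analytic set;
\item[(iii)] $E$ is homeomorphic to a closed disc with finitely many interior points removed.
\end{itemize}
\end{prop}

\begin{proof}
Choose a smooth complement to $T\cL$ in $TX$. Its pull-back by $f$ is a connection for $\pi$, and we define translates by horizontal transport along the radii of $D$.

Let $V$ be the horizontal lift of a constant unit vector field on $D$. Holonomy along a path of length $R$ has derivative at most $Ce^{CR}$. Therefore $|V|\le C'e^{CR}$ at leafwise distance $R$ from $D$, where only $C'$ depends on $D$. In a flow box, $V$ is a combination of fixed smooth fields with coefficients constant on plaques. So its flow changes the leafwise metric at a relative rate at most $C|V|$.

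Points at bounded leafwise distance from a compact part of $D$ form a compact set. It follows that there is $C_1$, independent of $\gamma$ and $D$, and some $r_1>0$ with the following property. For $|z|\le r_1e^{-C_1R}$ the transport to $\hL_z$ is defined on $E_R$, is an embedding there, and changes areas by a factor of at most $2$. If $z\in\Omega$, the image lies in $W_z$. Hence
\[
\sup\{u(z):|z|\le r_1e^{-C_1R}\}\le O(1)-\tfrac12\area(E_R).
\]
The left side is $-(\nu(\gamma)+o(1))C_1R$ by the definition of the Lelong number. This proves (i).

If $E$ has at least $k$ ends, take minimizing rays from $\gamma$ into $k$ of them. Bounded geometry gives $\liminf\area(E_R)/R\ge c_1k$ for a uniform $c_1>0$. Thus $E$ has finitely many ends and $\nu(\gamma)\ge c_0:=c_1/2C_1$. The same applies to $\gamma_z$ for every $z\in S$. So $S=\{\nu_\gamma\ge c_0\}$, which is analytic by Siu's theorem \cite{Si}. Finally, compact parts of $E$ embed in discs, so $E$ is planar and (iii) follows.
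\end{proof}

\subsection{Simple loops}

Assume from now on that a vanishing loop exists. Then no leaf is a sphere. This is \cite[Corollary 4]{Iv}, and the argument is short. The union of the spherical leaves is open. Their area is a plurisuperharmonic function on this set and tends to $+\infty$ at its boundary. By the minimum principle the set is empty or is all of $X$, and in the latter case there are no vanishing cycles.

Consequently \emph{a vanishing loop is never contractible}. It bounds no disc on its positive side, and a disc on its negative side would make nearby leaves spheres.

We call a vanishing loop \emph{simple} if $E$ is a half-open annulus, and we call the end of this annulus a \emph{vanishing end}. Two disjoint simple loops with the same end are \emph{nested}, meaning that they cobound an annulus and the domain of one contains the domain of the other. Indeed, one of the loops lies in the annulus bounded by the other, and it is not contractible there.

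Let $\gamma$ be any vanishing loop. Surround the ends $e_1,\dots,e_k$ of $E$ by disjoint loops $\gamma^1,\dots,\gamma^k$. Their translates bound subdiscs of $W_z$, so they are simple vanishing loops. The function $u$ of $\gamma$ differs by a bounded term from the sum of those of the $\gamma^i$. Near $0$ we therefore have
\begin{equation}\label{sum}
S_\gamma=\bigcup_iS_{\gamma^i},\qquad \nu_\gamma=\sum_i\nu_{\gamma^i}.
\end{equation}
In particular, for a simple loop the germs of $S_\gamma$ and $\nu_\gamma$ depend only on its end $e$. We denote them by $S_e$ and $\nu_e$, and put $\nu(e)=\nu_e(0)$.

\begin{lem}\label{short}
Every vanishing end $e$ is surrounded by arbitrarily deep simple loops of length at most $5C_1\nu(e)$.
\end{lem}

\begin{proof}
Let $\gamma$ be a simple loop with end $e$. Approximate the distance to $\gamma$ within $1$ by a smooth function $\varrho$ on $E$ with $|d\varrho|\le2$. By the coarea formula and Proposition \ref{growth},
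\[
\int_0^R\operatorname{length}\{\varrho=y\}\,dy\le(4C_1\nu(e)+o(1))R .
\]
So there are arbitrarily large regular values whose level sets have length at most $5C_1\nu(e)$. One component of such a level set surrounds $e$.
\end{proof}

\begin{lem}\label{finite}
Prescribe for each vanishing loop $\beta$ an arbitrarily small compact neighborhood $D_\beta$ of the center of its transversal. For every $l$ there are finitely many vanishing loops $\beta$ with the following property. After an isomorphism of holonomy coverings, any vanishing loop of length at most $l$ is isotopic to a translate $\beta_z$, $z\in D_\beta$, of one of them, and lies at uniformly bounded distance from it.
\end{lem}

\begin{proof}
For $x\in X$ take a compact smooth domain $K_x\subset\hL_x$ containing the ball of radius $l+1$ around the base point. A simple closed curve of length at most $l$ passing over a point close to $x$ lies in a translate of $K_x$. It projects to a simple closed curve of length at most $2l$ in $K_x$. Such curves fall into finitely many homotopy classes, and hence into finitely many isotopy classes \cite{Ep}. Pick a representative $\beta$ of each.

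If vanishing loops $\beta_z$ occur for $z$ arbitrarily close to $0$, then $\beta$ is itself a vanishing loop, because $S_\beta$ is closed. So in a sufficiently small neighborhood of $x$ only vanishing representatives are needed, with $z\in D_\beta$. Finitely many such neighborhoods cover $X$.
\end{proof}

For a vanishing end $e$ of a holonomy covering $\hL$, let $G_e$ be its stabilizer in the deck group.

\begin{lem}\label{periodic}
If $G_e$ is infinite, the leaf covered by $\hL$ is an elliptic curve carrying a vanishing cycle.
\end{lem}

\begin{proof}
Let $\gamma$ be a simple loop with end $e$. The deck group acts properly discontinuously, so $\tau\gamma\cap\gamma=\emptyset$ for some $\tau\in G_e$. The two loops are nested and cobound a compact annulus $Q$. The locally finite union $\bigcup_{j\in\Z}\tau^jQ$ is open and closed, so it is all of $\hL$. Thus the torus $\hL/\langle\tau\rangle$ covers the leaf. The projection of $\gamma$ is a vanishing cycle in the sense of Novikov.
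\end{proof}

\section{Foliations by Curves on Threefolds.}

Let $\dim X=3$, and assume that statement (i) of Theorem \ref{T2} fails. By Lemma \ref{periodic} \emph{all the groups $G_e$ are finite}. We shall prove (ii).

\subsection{The flow of vanishing loops}

\begin{lem}\label{smooth}
For every vanishing end $e$ the germ $S_e$ is a smooth curve, and $\nu_e\ge\nu(e)$ on it.
\end{lem}

\begin{proof}
The set $\{\nu_e\ge\nu(e)\}\subset S_e$ is analytic by Siu's theorem. If the lemma fails, then $0$ is an isolated or a singular point of this set or of $S_e$.

Take loops $\gamma_j$ of bounded length going out into $e$, by Lemma \ref{short}. By Lemma \ref{finite}, after passing to a subsequence they are identified, up to isotopy, with translates $\beta_{z_j}$ of one loop $\beta$. Each $z_j$ is an isolated or a singular point of $S_\beta$ or of $\{\nu_\beta\ge\nu(e)\}$. These sets have dimension at most one, so $D_\beta$ contains only finitely many such points. We may thus assume that $z_j=z$ for all $j$.

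The identifications $\tau_j$ all send $e$ to the end of $\beta_z$, and they keep $\tau_j\gamma_j$ in a compact set. As $\gamma_j$ tends to infinity, the elements $\tau_1^{-1}\tau_j$ form an infinite subset of $G_e$. This is a contradiction.
\end{proof}

Let $c_*\ge c_0$ be the infimum of $\nu(e)$ over all vanishing ends. Call a vanishing loop $\gamma$ \emph{good} if $\nu(\gamma)<2c_*$. Good loops exist, and they are simple by \eqref{sum}. Since Lelong numbers are upper semicontinuous, $\gamma_z$ is good for all small $z\in S_\gamma$ when $\gamma$ is good.

For good loops with the same end define the signed area
\[
\sigma(\gamma,\gamma')=\int(1_{E(\gamma)}-1_{E(\gamma')})\,\omega .
\]
The integrand has compact support. Let $N$ be the set of pairs $(\gamma,t)$, with $\gamma$ good and $t\in\R$, modulo the following relation: $(\gamma,t)\sim(\gamma',t')$ if, after an isomorphism of holonomy coverings, the loops have the same end and $t-t'=\sigma(\gamma,\gamma')$. One should think of $[\gamma,t]$ as the loop $\gamma$ pushed into its end through area $t$.

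Translation in $t$ defines a flow $\Phi_t$ on $N$. It has no closed orbits. Indeed, $\tau\mapsto\sigma(\gamma,\tau\gamma)$ is a homomorphism from the finite group $G_e$ to $\R$, so it is zero.

We give $N$ the quotient topology of the maps $(z,t)\mapsto[\gamma_z,t]$, where $z$ runs over a small disc in $S_\gamma$.

\begin{lem}\label{flow}
The space $N$ is a smooth Hausdorff $3$-manifold, and $\Phi$ is transversely holomorphic. There is a compact set $Q\subset N$ which every orbit meets at arbitrarily large positive times.
\end{lem}

\begin{proof}
\step{Step 1. Changes of charts.} Suppose that $(\gamma_z,t)\sim(\gamma'_{z'},t')$. Both loops cobound compact annuli with a common deeper loop, and these annuli translate to nearby leaves. So near the given points the relation contains the graph of a map
\begin{equation}\label{chart}
(z,t)\longmapsto(k(z),\,t-\sigma(z)).
\end{equation}
Here $k:S_\gamma\to S_{\gamma'}$ is a holonomy map and $\sigma$ is smooth.

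\step{Step 2. The relation is closed.} Let $z_j\to z$ and $z_j'\to z'$. Suppose that $\gamma_{z_j}$ and $\gamma'_{z_j'}$ are identified with loops having the same end and lying at bounded distance from each other. The identifications are given by leafwise paths of bounded length. So, along a subsequence, they are translates of a single identification of the limit coverings.

The limit loops have the same end. Otherwise we could replace them by deeper loops with disjoint positive sides, joined by a path from the negative side of one to the negative side of the other. This configuration would persist for large $j$, although disjoint loops with the same end are nested. Thus the subsequence lies on one graph \eqref{chart} through the limit points. In particular its signed areas converge.

The distance is automatically bounded when the signed area is. For the loops either meet or cobound an annulus of bounded area, and bounded geometry applies.

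It follows that $N$ is Hausdorff. Moreover, a neighborhood of $[\gamma,t]$ is the quotient of a neighborhood of $(0,t)$ in $S_e\times\R$ by the finite group $G_e$, acting by maps of the form \eqref{chart}.

\step{Step 3. The set $Q$.} Apply Lemma \ref{finite} with $l=10C_1c_*$. Prescribe $D_\beta$ so small that \eqref{sum} and Lemma \ref{smooth} hold on it for the simple loops $\beta^i$ around the ends of $\beta$. We also require that, when $\beta^i$ is good, so are its translates over $S_{\beta^i}\cap D_\beta$. Let $Q$ consist of the points $[\beta^i_z,0]$, where $\beta$ belongs to the finite family, $\beta^i$ is good and $z\in S_{\beta^i}\cap D_\beta$. This set is compact.

Let $e$ be the end of a good loop. By Lemma \ref{short} it is surrounded by arbitrarily deep loops $\gamma$ of length at most $l$. Each is isotopic to some $\beta_z$, and $z\in S_{\beta^i}$ for some $i$. The vanishing loop $\beta^i_z$ lies in the annulus $E(\beta_z)$, so it is simple with end $e$. By Lemma \ref{smooth},
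\[
\nu(\beta^i)\le\nu_{\beta^i}(z)=\nu(e)<2c_*,
\]
so $\beta^i$ is good. As $\beta^i_z$ stays at bounded distance from $\gamma$, the orbit defined by $e$ meets $Q$ at arbitrarily large times.

\step{Step 4. Smoothness.} Consider the points of $N$ at which $G_e$ acts nontrivially on $S_e$. By Step 2 they form a closed invariant set which is locally a single orbit segment. An orbit in this set has an accumulation point in $Q$. It therefore passes twice through the same segment and is closed, which is impossible.

So $G_e$ always acts trivially on $S_e$. It acts trivially on $t$ as well, being finite. The maps $(z,t)\mapsto[\gamma_z,t]$ are thus local charts, with transition maps \eqref{chart}.
\end{proof}

\subsection{Compactness}

Brunella \cite{Br1} and Ghys \cite{Gh} classified the oriented one-dimensional transversely holomorphic foliations of closed connected $3$-manifolds. We need the following consequence: \emph{such a foliation without closed leaves is either a linear foliation of the $3$-torus, or the strong stable foliation of the suspension of a hyperbolic automorphism of the $2$-torus.} In both cases the leaves are the orbits of a volume-preserving flow.

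\begin{lem}\label{compact}
Every connected component $N_0$ of $N$ is compact.
\end{lem}

\begin{proof}
Take a compact neighborhood $Q'$ of $Q\cap N_0$ in $N_0$. By compactness there is $T$ such that every point of $Q'$ enters the interior of $Q'$ at some time in $[1,T]$. Then $Q''=\bigcup_{0\le t\le T}\Phi_t(Q')$ is compact and forward invariant. The compact invariant set $\bigcap_{t\ge0}\Phi_t(Q'')$ attracts every compact subset of $N_0$ uniformly. Also $N_0$ is $\sigma$-compact, being covered by backward images of $Q'$.

By Wilson's theorem \cite{Wi} there is a smooth proper function $N_0\to[0,\infty)$ which vanishes exactly on this attractor and has negative derivative along the flow elsewhere. If $N_0$ is not compact, a sublevel set $U$ of this function is a compact manifold with nonempty boundary, and the flow enters $U$ transversally.

Glue two copies of $U$ by the identity of $\partial U$, reversing the flow on the second copy and keeping the transverse complex structure. We obtain a transversely holomorphic flow on a closed $3$-manifold. Every orbit crosses $\partial U$ at most once, and the orbits which do not cross it are orbits of $\Phi$. So there are no closed orbits, and the points of $\partial U$ are wandering. By Poincar\'e recurrence this contradicts the classification.
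\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Fix a component $N_0$. By Lemma \ref{compact} there are finitely many good loops $\beta^i$, with small closed transversal balls $D^i$ and curves $S^i=S_{\beta^i}\cap D^i$, such that the points
\[
[\beta^i_z,t],\qquad z\in S^i\cap\operatorname{int}D^i,\quad|t|<1,
\]
cover $N_0$. By Step 2 of Lemma \ref{flow}, the signed area is bounded on pairs of loops $\beta^i_z$, $\beta^k_w$ with $z\in S^i$, $w\in S^k$ which have the same end and intersect.

Take $T$ large and represent the points $\Phi_{\pm T}[\beta^i_z,0]$ in the form above. We see that every $\beta^i_z$ with $z\in S^i$ has an \emph{inner} and an \emph{outer neighbor}. Each neighbor has the form $\beta^k_w$ with $w\in\operatorname{int}D^k$, and cobounds with $\beta^i_z$ an annulus of area greater than $1$. These annuli translate to nearby leaves.

Let $a_i(z)$ be the area of the disc bounded by $\beta^i_z$, with $a_i=+\infty$ on $S^i$. This is a continuous map $D^i\to(0,+\infty]$. By compactness, for large $m$ every loop in the compact family
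\[
\mathcal A=\{\beta^i_z: z\in D^i,\ a_i(z)\ge m\}
\]
has inner and outer neighbors, with annuli taken from finitely many compact families. The annuli have area at least $1$, bounded area and diameter, and width and conformal modulus bounded from below.

Let $Z$ be the union of the leaves carrying a loop of $\mathcal A$. An outer neighbor $\beta^k_w$ satisfies $w\in\operatorname{int}D^k$ and $a_k(w)>m$. Hence $Z$ is open, and we can pass to outer neighbors indefinitely. The resulting annuli form a locally finite family, so they fill the whole negative side of the initial loop in its holonomy covering. On the positive side there are two cases.

\step{Case 1. $z\in S^i$.} All inner neighbors are vanishing loops and stay in $\mathcal A$. The holonomy covering is a two-sided infinite chain of annuli. By the lower bound on moduli it is conformally $\C^*$.

\step{Case 2. $z\notin S^i$.} The area drops by at least $1$ at each step. So we reach a loop bounding a disc of area less than $m$, which has bounded diameter. The holonomy covering is this disc followed by a one-sided chain of annuli. It is conformally $\C$ and has linear area growth.

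\smallskip
In both cases every point of $Z$ is at uniformly bounded leafwise distance from a loop of $\mathcal A$. So $Z$ is compact as well as open, and $Z=X$.

Let $H$ be the union of the leaves in Case 1. By the same distance bound, $H$ is the image under $f$ of finitely many compact subsets of the smooth surfaces $\pi^{-1}(S_{\beta^i})$. Neighborhoods of these subsets in the surfaces are also mapped into $H$, because they correspond to points of $N_0$. So $H$ is compact and is locally a finite union of smooth surfaces. Thus it is analytic.

A leaf outside $H$ has a simply connected holonomy covering, which contains no vanishing loop. So all vanishing cycles lie in $H$.

Finally, no leaf is compact. In Case 1 the deck group contains the finite group $G_e$ with index at most two. In Case 2 a compact leaf would be a torus, whose universal covering has quadratic area growth. This proves (ii), which clearly excludes (i). \qed

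\section{Examples and Open Questions.}

\subsection{Sharpness of Theorem \ref{T2}}

Let $\omega_0=|w|^{-2}dd^c|w|^2$ on $\C^2\setminus\{0\}$. This form is positive, invariant under $w\mapsto2w$, and pluriclosed, since $|w|^{-2}$ is harmonic in $\R^4$. Let $\mathbb T$ be an elliptic curve and let $\xi\in\mathbb T$ generate a dense subgroup.

\begin{mex}[no compact leaf]
Put
\[
X=\big((\C^2\setminus\{0\})\times\mathbb T\big)/\,(w,\zeta)\sim(2w,\zeta+\xi),
\]
foliated by $\partial/\partial w_2$. The sum of $\omega_0$ and a flat form on $\mathbb T$ is a pluriclosed metric. The circles $\{w_1=0,\ |w_2|=1\}\times\{\zeta\}$ are vanishing cycles. They lie on leaves isomorphic to $\C^*$ in the complex torus $H=\{w_1=0\}$.

The closure of every leaf contains $H$. So there are no compact leaves, and $H$ is the only compact invariant surface. This realizes case (ii). It also answers Questions 1 and 3 of \cite{Iv} in the negative.
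\end{mex}

\begin{mex}[hyperbolic leaves]
Consider the vector field $V=\sum_{i=0}^2l_i^2\,\partial/\partial l_i$ on $\C^3$. Choose linear coordinates $(x,w_1,w_2)$ in which the $x$-axis is spanned by $l=(1,2,3)$, and let $V_0,V_1,V_2$ be the components of $V$ in these coordinates. The axis is not invariant, so $(V_1,V_2)(1,0,0)\ne0$. Put
\[
Y=(\C^2\setminus\{0\})\times\PP^1,\qquad X=Y/\,(w,x)\sim(2w,2x).
\]
The form $\omega_0+dd^c\log(|w|^2+|x|^2)$ extends smoothly across $x=\infty$ and is a pluriclosed metric on $X$.

The field $V$ has no zeros in $Y\cap\{x\ne\infty\}$. In the coordinate $y=1/x$,
\[
y^2V=V_1(1,yw)\frac{\partial}{\partial w_1}+V_2(1,yw)\frac{\partial}{\partial w_2}-y^2V_0(1,yw)\frac{\partial}{\partial y}.
\]
On $\{y=0\}$ this is a nonzero constant field. So $V$ defines a smooth foliation of $X$. The invariant Hopf surface $\{y=0\}$ is foliated by parallel lines, and it contains an elliptic leaf with a vanishing cycle. By \cite[Theorem 1]{Iv} the foliation has a shell.

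On the other hand, the orbits of $V$ with nonzero coordinates are given by $l_i=1/(c_i-s)$. For distinct $c_i$ they are planes with three punctures. Hence the generic leaf is hyperbolic, which answers Question 2 of \cite{Iv} in the negative.
\end{mex}

\begin{mex}[dimension four]
Take the quotient of $Y\times\mathbb T$ by $(w,x,\zeta)\mapsto(2w,2x,\zeta+\xi)$, with the foliation of the previous example on each $Y\times\{\zeta\}$. It has a pluriclosed metric, vanishing cycles and hyperbolic leaves.

Since $\xi$ has infinite order, each leaf is isomorphic to a leaf in $Y$. The only compact curves in $Y$ are the fibers $\{w\}\times\PP^1$, and they are transverse to the invariant surface $\{y=0\}$. So no leaf is compact, and both alternatives of Theorem \ref{T2} fail.
\end{mex}

\subsection{Open questions}

The last example still contains a compact invariant hypersurface with parabolic leaves.

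\begin{quest}
Let a smooth foliation by curves on a compact manifold of dimension at least four have a plurinegative taming form and a vanishing cycle. Is there always a nonempty compact invariant analytic set all of whose leaves are parabolic?
\end{quest}

Section 4 uses the bounded geometry of the leaves, which Theorem \ref{T1} does not need.

\begin{quest}
Does Theorem \ref{T2} extend to singular foliations, with invariant rational curves allowed in case (i)?
\end{quest}

\end{document}
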